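\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,natbib}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\opt}{\mathrm{opt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal Rollout and Recruitment in Stepped Wedge Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Stepped Wedge Design (SWD) clusters move from a standard treatment to a new one at different times. The designer decides when each cluster switches, and also when and how fast it recruits. With limited numbers of both clusters and individuals, this joint problem has been studied by numerical search. This paper solves it exactly, in continuous time, for clusters of equal size under the model of Hussey and Hughes, for every sample size and every intra-class correlation. The optimal design is unique and is determined by a random walk on a circle: the positions visited by the walk give the allocation of clusters, and its expected exit time gives the time scale. With $C$ whole clusters the optimum is attained to within $O(C^{-2})$. For clusters of unequal size the minimum variance is found sharply when a small fraction of those eligible is recruited. Variation in size then reduces the penalty for clustering, by a factor of up to three. For decaying correlations it is proved that optimal recruitment is confined to a band around the switch times and the two remote corners, and the minimum variance is found to first order in the sampling fraction.
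\end{abstract}
Key words {\it Cluster randomized trial; Continuous recruitment; Incomplete design; Optimal design; Staircase design; Stepped wedge design.}

\section{Introduction}

A Stepped Wedge Design (SWD) is a cluster randomized trial in which a cluster may move from a standard treatment, A, to a new treatment, B, but may not move back. In a complete SWD every eligible individual is measured. When measurement is costly some can be left out, as in Table~\ref{tab1}. Two things must then be chosen together: the rollout, which says when each cluster switches, and the recruitment, which says who is measured.

\begin{table}[!h]
\centering
\caption{A staircase design with six periods. Dots are cells without recruitment and the corner cells are in brackets.}\label{tab1}
\begin{tabular}{l|cccccc}
\hline
Sequence&1&2&3&4&5&6\\
\hline
Never treated&(A)&$\cdot$&$\cdot$&$\cdot$&$\cdot$&A\\
Switch after period 5&$\cdot$&$\cdot$&$\cdot$&$\cdot$&A&B\\
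Switch after period 4&$\cdot$&$\cdot$&$\cdot$&A&B&$\cdot$\\
Switch after period 3&$\cdot$&$\cdot$&A&B&$\cdot$&$\cdot$\\
Switch after period 2&$\cdot$&A&B&$\cdot$&$\cdot$&$\cdot$\\
Switch after period 1&A&B&$\cdot$&$\cdot$&$\cdot$&$\cdot$\\
Always treated&B&$\cdot$&$\cdot$&$\cdot$&$\cdot$&(B)\\
\hline
\end{tabular}
\end{table}

For complete designs and the model of \citet{HH}, optimal rollouts for clusters of equal size were found by \citet{LCF} and \citet{GH}. \citet{M} considered unequal sizes, and used an approximation to the variance to identify efficient proportions of clusters and of individuals on each sequence.

Much less has been proved about incomplete designs. \citet{KF} found that the most informative cells lie next to the switch or in the remote corners; see also \citet{KBF} for unequal sizes and \citet{RD} for the successive removal of cells. Such findings motivated the staircase design \citep{Gr}, for which \citet{PS} give optimal allocations with three or four sequences and prescribed windows of observation. \citet{HKF} posed the joint problem. A fixed number of clusters see eligible individuals continuously, and both switching and recruitment may be scheduled at will. They explored it by iterative search, with a polynomial time effect and a decaying correlation; other algorithms are reviewed by \citet{WGH}. Most recently \citet{HG} solved a two-period problem in which clusters are unlimited and cells are measured in full or not at all. They conjectured the form of its solution for more periods, and drew attention to variable cell sizes and limits on the number of clusters as further problems.

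The aim of the present paper is to solve the joint problem when both clusters and individuals are limited and the time effect is unrestricted. The main result, Theorem~\ref{th:main}, gives the exact optimum for clusters of equal size, from complete recruitment down to arbitrarily sparse recruitment. It rests on a change of time scale after which the conditions for optimality become linear. The other ingredients are familiar. Certifying a design by a least favourable value of the nuisance parameters underlies equivalence theorems, and recruiting wherever a sensitivity function exceeds a threshold is the usual form of a design with bounded density \citep{Wy}.

Section~\ref{s:var} expresses the variance in a convenient form and bounds it; Section~\ref{s:opt} gives the optimal designs, for equal and unequal sizes; Section~\ref{s:num} has numerical illustrations; Section~\ref{s:prac} addresses practical matters; Section~\ref{s:ext} treats other correlation structures and Section~\ref{s:disc} is a discussion. The longer proofs are in the appendices.

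\section{Expression for the variance of $\widehat\theta$}\label{s:var}

\subsection{Variance in terms of rollout and recruitment}

The trial occupies the interval $[0,1]$, divided into periods of lengths $d_1,\ldots,d_T$. In cluster $i=1,\ldots,C$ a total of $N_i$ eligible individuals present, at a constant rate, and $n_{ij}\in[0,N_id_j]$ of them are recruited in period $j$. Numbers of individuals are treated as real numbers. The outcomes follow
\begin{equation}\label{e:model}
Y_{ijk}=\beta_j+X_{ij}\theta+\alpha_i+\epsilon_{ijk},
\end{equation}
where $X_{ij}$ indicates treatment B and the $\beta_j$ are fixed effects. The $\alpha_i$ and $\epsilon_{ijk}$ are independent with mean zero and known positive variances $\tau^2$ and $\sigma_e^2$. Put $\lambda=\sigma_e^2/\tau^2=(1-\rho)/\rho$, where $\rho$ is the intra-class correlation.

The precision of the generalized least squares estimator $\widehat\theta$ is the generalized residual sum of squares when $X$ is regressed on the period effects. Thus
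\begin{equation}\label{e:disc}
\frac{\sigma_e^2}{C\var(\widehat\theta)}=\min_\beta\frac1C\sum_i\min_\alpha\Big\{\sum_jn_{ij}(X_{ij}-\beta_j-\alpha)^2+\lambda\alpha^2\Big\}.
\end{equation}

To treat all choices of periods at once, describe a cluster by its size $n$, its switch time $s\in[0,1]$, and the fraction $a(t)\in[0,1]$ of those presenting at time $t$ who are recruited. Its treatment indicator is $x_s(t)=1\{t>s\}$, so $s=0$ and $s=1$ denote clusters that are always and never treated. A \emph{design} $\xi$ is a distribution of $(n,s,a)$, with $a(t)$ jointly measurable, in which $n$ has the given distribution of sizes. Writing $\E$ for the average over $\xi$, define the information
\begin{equation}\label{e:info}
\I(\xi)=\inf_{\beta\in L^2[0,1]}\E\min_\alpha\Big\{n\int_0^1a(t)\{x_s(t)-\beta(t)-\alpha\}^2dt+\lambda\alpha^2\Big\}.
\end{equation}
Every trial with $C$ clusters and $T$ periods is a design. For such a trial \eqref{e:info} equals \eqref{e:disc}, because replacing $\beta$ by its period averages cannot increase the criterion.

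Let $N=\E n$ be the mean size, $m=m(\xi)=\E\, n\int a$ the mean number recruited, and $f=m/N$ the sampling fraction. The problem is to maximize $\I$ subject to $m(\xi)\le Nf$; call the supremum $\I_\opt(f)$. Results are also expressed through $D=m/(4\I)$, the ratio of $\var(\widehat\theta)$ to $4\sigma_e^2/(Cm)$, and $D_\opt(f)=Nf/\{4\I_\opt(f)\}$. A parallel trial with clusters of equal size has $D=1+m/\lambda$.

Lower bounds for $\I$ come from unbiased estimators. If each cluster has a bounded weight function $w(t)$, and $\E\{na(t)w(t)\}=0$ for almost all $t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:GM}
\I(\xi)\ge\frac{(\E\, n\int awx_s)^2}{\E\, n\int aw^2+\lambda^{-1}\E(n\int aw)^2}.
\end{equation}

\subsection{A bound for all designs}

Consider a circle of circumference 1, identified with $(-\frac12,\frac12]$, and let $\|u\|$ be the distance from $u$ to the nearest integer. Convolutions are taken on this circle. Let $e(u)$ be the odd function of period 1 which equals $\frac12-u$ on $(0,1)$. For $0<h\le\frac12$ put $r=\frac12-h$ and
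\[
k(u)=e(u)1\{\|u\|<h\},\qquad G(u)=\{(\tfrac12-\|u\|)^2-r^2\}_+ .
\]
Then $G'=-2k$ and $0\le G(u)\le(h-\|u\|)_+$, so $\int G\le h^2$.

\begin{lemma}\label{lem}
Let $\nu$ be a probability distribution with a positive density on $A=(-L,L)$, where $L\le\frac12$. Every design satisfies
\[
\I(\xi)\le r^2m(\xi)+\E\max_{|y|\le L}\{n\,G*\nu(y)+\lambda y^2\}.
\]
\end{lemma}

\begin{proof}
Let $b:[0,1]\to[-L,L]$ be the quantile function of $\nu$. In \eqref{e:info} take $\beta=\frac12+b$ and $\alpha=-y$, where $y=b(s)$. For almost all $t$ the residual is then
\begin{equation}\label{e:res}
x_s(t)-\beta(t)-\alpha=e(b(t)-y).
\end{equation}
Now use $ae^2\le ar^2+(e^2-r^2)_+$ and integrate over $t$.
\end{proof}

The function $b$ is a new time scale, which lays the trial along the arc $A$. It will be chosen so that the bound is attained.

\section{Optimal designs}\label{s:opt}

\subsection{Clusters of equal size}

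Let $K$ be the distribution of a uniform variable on $(-\frac12,\frac12)$ after values beyond $\pm h$ have been replaced by $\pm h$. It has density 1 on $(-h,h)$ and mass $r$ at each of $\pm h$. Its relevance is that, in the sense of distributions on the circle,
\begin{equation}\label{e:key}
k'=\delta_0-K.
\end{equation}
Let $Z_0,Z_1,\ldots$ be a random walk on the circle whose steps have distribution $K$. For $0<L<\frac12$ let $\mathcal T$ be the first $j\ge1$ with $Z_j\notin A$, and let $v(y)$ be the mean of $\mathcal T$ when $Z_0=y$. The design $\xi_h$ is constructed in three steps.

\begin{enumerate}
\item \emph{Time scale.} Choose $L$ so that
\begin{equation}\label{e:L}
\int_{-L}^Lv(y)\,dy=N/\lambda .
\end{equation}
Let $\nu$ have density $\lambda v/N$ on $A$, and let $b$ be its quantile function.
\item \emph{Rollout.} Start the walk at $L$ or $-L$ with equal probability. Let $\mu(B)$ be the expected number of $Z_0,\ldots,Z_{\mathcal T-1}$ that lie in $B$, divided by $v(L)$. Give the clusters positions $y$ with distribution $\mu$, and switch a cluster at the time $s$ for which $b(s)=y$.
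\item \emph{Recruitment.} A cluster at $y$ recruits everyone who presents while $\|b(t)-y\|<h$, and no one else.
\end{enumerate}

\begin{theorem}\label{th:main}
Suppose that all clusters have size $N$, and let $\lambda>0$.
\begin{enumerate}
\item[(i)] For each $h\in(0,\frac12]$, equation \eqref{e:L} has exactly one solution $L\in(0,\frac12)$. Every design satisfies
\begin{equation}\label{e:main}
\I(\xi)\le r^2m(\xi)+J(h),\qquad J(h)=N\int G\,d\nu,
\end{equation}
with equality if and only if $\xi=\xi_h$, apart from null sets. Hence $\xi_h$ is the unique design of minimum variance among those which recruit at most $m(\xi_h)$ individuals per cluster.
\item[(ii)] The function $h\mapsto m(\xi_h)$ is continuous and non-decreasing, and takes every value in $(0,N]$. Hence (i) solves the problem for every sampling fraction.
\end{enumerate}
\end{theorem}

The proof is in Appendix A. Several features of the optimum can be read from the construction.

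A proportion $1/v(L)$ of the clusters lie at $\pm L$ and form a parallel trial, half always treated and half never. The others recruit at the full rate on both sides of their switch. Partial recruitment is never needed.

The band and the corners in Table~\ref{tab1} are a single band on the circle. Corners occur precisely when the band can reach across the gap between the ends of $A$, that is, when $1-2L<h$.

If $h<2L$ and $r>0$ then $\mu$ has atoms inside $A$, at $\pm(L-h)$ for example. So some groups of clusters should switch simultaneously, even though time is continuous.

When $h=\frac12$ the steps are uniform on the circle and $v=1/(1-2L)$. Then $2L=R$, where $R=N/(N+\lambda)$. A proportion $1-R$ of the clusters are parallel, the rest switch at uniformly spread times, and recruitment is complete. This is the hybrid design of \citet{GH}.

\subsection{Whole clusters}

The design $\xi_h$ treats clusters as divisible. Let $\xi_{h,C}$ place $C$ whole clusters at the $(i-\frac12)/C$ quantiles of $\mu$, with the same rules for switching and recruitment. This is a trial of the form \eqref{e:model} with at most $3C+1$ periods. Put $a_*=\inf_{y\in A}\mu\{y':\|y'-y\|<h\}$.

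\begin{corollary}\label{cor:whole}
The constant $a_*$ is positive, and the sampling fractions of $\xi_{h,C}$ and $\xi_h$ differ by at most $1/C$. If $C>1/a_*$, every design with $m(\xi)\le m(\xi_{h,C})$ has
\[
\I(\xi)\le\I(\xi_{h,C})+\frac{N(1+N/\lambda)}{C(a_*C-1)}.
\]
\end{corollary}

\subsection{Clusters of unequal size}

A first result holds for every distribution of sizes and every $f$.

\begin{corollary}\label{cor:unif}
With $\I_0=N\{1-(1-f)^3\}/12$, the optimum satisfies $\I_0\le\I_\opt(f)\le\I_0+\lambda/4$. In particular $D_\opt(f)\le(1-f+f^2/3)^{-1}$, however large the intra-class correlation.
\end{corollary}

\begin{proof}
Take $h=f/2$, $L=\frac12$ and $\nu$ uniform, so that $N\int k^2=r^2Nf+N\int G=\I_0$. Lemma~\ref{lem} gives the upper bound. For the lower bound let $y$ be uniform and independent of $n$, switch and recruit as in steps 2 and 3, and use \eqref{e:GM} with $w(t)=e(b(t)-y)$. Both $\E\{na(t)w(t)\}$ and $\int aw$ vanish because $k$ is odd. By \eqref{e:res} it follows that $\E\,n\int awx_s=\E\,n\int aw^2=\I_0$.
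\end{proof}

The effect of the sizes can be determined sharply when recruitment is sparse. Rank all eligible individuals by the size of their cluster, largest first. For $0<p<1$ let $Nz(p)$ be the cluster size of the individual a fraction $p$ of the way down this list, and define
\[
\Lambda=3\int_0^1\frac{p^2}{z(p)}\,dp .
\]
As $1/z$ is non-decreasing with integral 1, it follows that $1\le\Lambda<3$, and $\Lambda=1$ only if the sizes are equal.

\begin{theorem}\label{th:uneq}
Suppose that $0<z_0\le n/N\le z_1$. Put $m=Nf$ and $\psi=mf/(\lambda\Lambda)$. As $f\to0$,
\[
D_\opt(f)=1+f\,\Gamma(\psi)\{1+O(f)\},\qquad
\Gamma(\psi)=\begin{cases}3\psi/4,&\psi\le2/3,\\ 1-1/(3\psi),&\psi\ge2/3.\end{cases}
\]
The constant in $O(f)$ depends only on $z_0$ and $z_1$, and not on $N$ or $\lambda$.
\end{theorem}

The proof is in Appendix B. The bound is attained by a staircase as in Table~\ref{tab1}, with periods of unequal length and the largest clusters on the central sequences. This design uses the corners only when $\psi>2/3$. Otherwise the penalty $m/\lambda$ of a parallel trial is replaced by
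\[
\frac{3f^2}{4\Lambda}\cdot\frac m\lambda ,
\]
so variation in size is an advantage. For equal sizes and $\psi\le2/3$ the period lengths follow a parabola, and the cluster a fraction $u$ of the way through the rollout switches at about time $3u^2-2u^3$.

\section{Some numerical results}\label{s:num}

\subsection{An exact optimum}

The optimum is elementary when $L=h\le\frac13$. Put $\omega=(1-r^2)^{-1/2}$, $\zeta=(1-r)\omega$ and $\vartheta=\omega h/2$. Appendix A shows that, for $0<|y|<h$,
\begin{equation}\label{e:ex}
v(y)\propto\cos\omega(\tfrac h2-|y|)+\zeta\sin\omega(\tfrac h2-|y|),\qquad R=\frac{4\tan\vartheta}{\zeta+\tan\vartheta}.
\end{equation}
Taking $h=\frac14$ gives $N/\lambda=1.348$, as when $N=100$ and $\rho=0.0133$, and $f=0.675$. The optimal design has four parts:
\begin{itemize}
\item 22\% of clusters are always treated and recruit in the first half of the trial;
\item 22\% are never treated and recruit in the second half;
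\item 11\% switch at the midpoint and recruit throughout;
\item 45\% switch at uniformly spread times and recruit around their switch.
\end{itemize}
Table~\ref{tab2} shows that, with two thirds of the individuals, it is more precise than the complete SWD with uniformly spread switches.

\begin{table}[!h]
\centering
\caption{Information in four designs when $N/\lambda=1.348$.}\label{tab2}
\begin{tabular}{l|ccc}
\hline
Design&$f$&$\I/N$&Relative to first row\\
\hline
Optimal complete design&1&0.1339&1\\
Optimal design $\xi_{1/4}$&0.675&0.1286&0.96\\
Complete SWD, uniform switches&1&0.1188&0.89\\
Parallel design&0.675&0.0883&0.66\\
\hline
\end{tabular}
\end{table}

\subsection{Sparse recruitment}

Consider the staircase without corners, with $P$ periods and $P+1$ equal groups of clusters of equal size. Take $d_j\propto j(P+1-j)$ and estimate $\theta$ by the difference between the means on B and A. Then \eqref{e:GM} gives
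\[
D\le1+\frac{3m}{\lambda P(P+2)}.
\]
The case $P=1$ is the parallel trial and $P=2$ is the dog-leg design of \citet{HB}. For $P=5$ the periods are in the ratio $5:8:9:8:5$, and the penalty is at most $3/35$ of that for a parallel trial with the same $m$. With equal periods the same estimator gives $3/25$.

For the renal trial discussed by \citet{M}, whose sizes are proportional to $6,6,6,4,4,2$, the factor in Theorem~\ref{th:uneq} is $\Lambda=1.30$.

\section{Some practical considerations}\label{s:prac}

No search over designs is needed to use Theorem~\ref{th:main}. For given $h$ and $L$, both $v$ and $\mu$ can be found from linear equations or by simulating the walk. The left side of \eqref{e:L} increases with $L$ and the sample size is monotone in $h$, so two bisections suffice. Clusters of equal size can be randomized to the resulting schedules without loss. Inequality \eqref{e:main} also certifies the efficiency of any simpler design, whatever its periods.

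The number of clusters can be chosen in the same way. Suppose that a cluster costs as much as $c>0$ individuals, and choose $h$ so that $J(h)=cr^2$. This is possible because $J$ is continuous, $J(\frac12)>0$, and $J(h)\to0$ as $h\to0$ (Appendix A). Then \eqref{e:main} reads $\I\le r^2(c+m)$, so $\xi_h$ maximizes the information per unit cost.

\section{Extension to other correlation structures}\label{s:ext}

\subsection{Cluster-period effects and closed cohorts}

Suppose that there are $T$ equal periods with $n_0$ eligible individuals per cell, and add independent cluster-period effects of variance $\tau_1^2$ to \eqref{e:model}. Let $a$ now be the precision of a cell mean, given $\alpha_i$, relative to that of a full cell. Then \eqref{e:info} is still proportional to the precision of $\widehat\theta$, with $N/\lambda$ replaced by $T\tau^2/(\tau_1^2+\sigma_e^2/n_0)$. If cells are measured in full or not at all, \eqref{e:main} applies as it stands. The same is true of closed cohorts, after adding to $\tau^2$ the variance of the mean subject effect.

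If cell sizes can vary, a cell of relative precision $a$ needs a fraction $c(a)=a/\{1+\kappa(1-a)\}$ of its individuals, where $\kappa=n_0\tau_1^2/\sigma_e^2$. So the budget is $m=\E\,N\int c(a)$, with $c$ convex. For a price $r^2$ with $r^2c'(0)<\frac14$, let $\widehat a(e)$ maximize $ae^2-r^2c(a)$ over $[0,1]$. Redefine $G(u)$ as the maximum value when $|e|=\frac12-\|u\|$, and put $k(u)=e(u)\widehat a(e(u))$.

Since $\widehat a$ is non-decreasing in $|e|$, it is still true that $G'=-2k$. Also $k'=\widehat a(\frac12)(\delta_0-K)$ for a new symmetric probability distribution $K$, which dominates a multiple of Lebesgue measure near zero. The proof of Theorem~\ref{th:main}(i) uses only these properties. It therefore holds for the new walk, with $N/\lambda$ multiplied by $\widehat a(\frac12)$ in step 1 and with $a(t)=\widehat a(e(b(t)-y))$ in step 3. This gives a bound valid for all $C$ and $T$, and the exact optimum for divisible clusters in continuous time.

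\subsection{Decaying correlations}

The circular band persists for a wide class of covariances. Fix the periods, the $C$ clusters and their switch times. Replace $\alpha_i$ by a vector $(\alpha_{i1},\ldots,\alpha_{iT})$ with dispersion matrix $\sigma_e^2\Omega^{-1}$, where $\Omega$ is positive definite with non-positive off-diagonal elements and non-negative row sums. This includes the block-exchangeable model and the exponential decay model of \citet{K19}.

In period $j$ put the clusters in \emph{circular order}. First list those on B, from the most recent switch to the earliest. Then list those on A, from the last to switch (or never) to the next to switch.

\begin{theorem}\label{th:band}
For any positive bound on $\sum n_{ij}$ there is an optimal choice of the $n_{ij}\in[0,N_id_j]$ with the following property. In each period, among clusters of any one size taken in circular order, the $n_{ij}$ are first non-increasing and then non-decreasing. If all sizes are equal, every period which recruits at all does so from both the first and the last cluster in the order.
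\end{theorem}

The proof is in Appendix C. For equal sizes, recruitment in each period therefore forms a band around the switch, possibly continued into a remote corner. This is the pattern reported in the numerical studies cited in the Introduction.

Finally, suppose that the cluster effect is a process in continuous time with covariance $\tau^2\exp(-\gamma|t-t'|)$, where $\gamma>0$. In \eqref{e:info}, $\alpha$ becomes a function and $\alpha^2$ is replaced by its squared norm in the reproducing kernel space of this correlation,
\begin{equation}\label{e:ou}
\frac{\alpha(0)^2+\alpha(1)^2}{2}+\frac1{2\gamma}\int_0^1(\alpha'^2+\gamma^2\alpha^2)\,dt .
\end{equation}

\begin{theorem}\label{th:decay}
Fix $m$, $\lambda$, $\gamma$ and a distribution of $n/N$ with finitely many positive values. Let $f=m/N\to0$. Then
\[
D_\opt(f)=1+\frac{\gamma f}{6B^2}\cdot\frac m\lambda+o(f),\qquad B=\E\sqrt{n/N}.
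\]
\end{theorem}

The proof is in Appendix D. The bound is attained by running a staircase for each size of cluster, with periods of length proportional to $n^{-1/2}$, shortened near the ends of the trial. As $B\le1$, variation in size is now a disadvantage. For the renal trial $B^{-2}=1.03$.

\section{Discussion}\label{s:disc}

Under the model of Hussey and Hughes the parallel, hybrid and staircase designs have usually been compared as rival proposals. Theorem~\ref{th:main} gives a single family containing the optimum for every budget and every correlation. It runs from the hybrid design to a narrow circular band, and it shows when the corners should be used.

The solution is exact only for clusters of equal size and a correlation that does not decay. For unequal sizes, Corollary~\ref{cor:unif} is sharp as $\lambda/N\to0$ and Theorem~\ref{th:uneq} as $f\to0$. For decaying correlations, Theorem~\ref{th:band} gives the form of the recruitment and Theorem~\ref{th:decay} the leading term of the penalty. An explicit optimum for every $f$ in these two cases has not been obtained.

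The results assume known variance components and a treatment effect which is immediate and constant. The designs for unequal sizes also allocate clusters according to size, which restricts randomization. Theorems~\ref{th:uneq} and~\ref{th:decay} show that the best use of unequal sizes depends on whether the correlation decays, so this should be considered before such a restriction is accepted.

\newpage
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendices}

\section*{Appendix A: {\large clusters of equal size}}

\subsection*{Existence and uniqueness of $L$}

Let $(L,h)$ range over a compact subset of $(0,\frac12)\times(0,\frac12]$. Then $K$ dominates Lebesgue measure on a fixed neighbourhood of zero. So a fixed convolution power of $K$ dominates a positive multiple of Lebesgue measure on the circle. Hence $\mathcal T$ has geometric tails, uniformly in $(L,h)$ and in the starting point.

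Construct the walks for all $h$ from one sequence of uniform variables, and fix $(L,h)$. For almost every starting point $y\in A$, the walk almost surely never visits $\pm L$. Its exit time is then unchanged by small enough changes in $(L,h)$. By the tail bound, $v1_A$ depends continuously on $(L,h)$ in $L^1$, and so $V=\int_Av$ is continuous.

As $v\ge1$ and $v$ is non-decreasing in $L$, the function $V$ is strictly increasing in $L$ and tends to zero as $L\downarrow0$. For almost every $y$ the walk almost surely avoids the point $\frac12$, so $\mathcal T\uparrow\infty$ and $V\uparrow\infty$ as $L\uparrow\frac12$. Thus \eqref{e:L} has a unique solution, which is continuous in $h$.

\subsection*{Two identities}

Conditioning on the first step gives $v=1+K*(v1_A)$ on $A$. For $B\subset A$, a visit to $B$ before time $\mathcal T$ is the same as a step into $B$ from one of $Z_0,\ldots,Z_{\mathcal T-1}$, so $\mu(B)=K*\mu(B)$. By \eqref{e:key}, on $A$,
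\[
(k*\nu)'=\nu-K*\nu=\lambda/N,\qquad (k*\mu)'=\mu-K*\mu=0 .
\]
Both convolutions are odd, because $k$ is odd and $\mu,\nu$ are symmetric. Also $k*\nu$ is continuous. Therefore
\begin{align}
N\,k*\nu(y)&=\lambda y&&\text{for all }y\in[-L,L],\label{a:row}\\
k*\mu(y)&=0&&\text{for almost all }y\in A.\label{a:col}
\end{align}

\subsection*{Optimality}

Since $G'=-2k$, equation \eqref{a:row} shows that $N\,G*\nu(y)+\lambda y^2$ is constant on $[-L,L]$. Its value at $y=0$ is $J(h)$, so Lemma~\ref{lem} gives \eqref{e:main}.

For $\xi_h$ take $\beta=\frac12+b$ and $\alpha=-y$. By \eqref{e:res}, $a(t)$ times the residual is $k(b(t)-y)$. The criterion in \eqref{e:info} is a convex quadratic in $\beta$ and the cluster-specific values of $\alpha$. It is stationary in each $\alpha$ because
\[
N\int_0^1k(b(t)-y)\,dt=-N\,k*\nu(y)=\lambda\alpha ,
\]
by \eqref{a:row}. It is stationary in $\beta$ because $\E\,k(b(t)-y)=k*\mu(b(t))=0$ for almost all $t$, by \eqref{a:col}. So these values attain the infimum. Step 3 makes $ae^2=ar^2+(e^2-r^2)_+$, and equality in \eqref{e:main} follows.

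\subsection*{Uniqueness of the design}

First, \emph{$\mu$ is the only probability distribution on $[-L,L]$ whose convolution with $G$ is constant there.} It has this property by \eqref{a:col}. Suppose that $\mu'$ is another, and put $\sigma=\mu-\mu'$. As $\sigma$ has total mass zero, $\iint G(y-y')\,d\sigma\,d\sigma=0$. From $G''=-2(\delta_0-K)$, the Fourier coefficients of $G$ are
\[
\widehat G(j)=\frac{1-\widehat K(j)}{2\pi^2j^2},\qquad j\ne0 .
\]
They are summable, and they are positive because $K$ has an absolutely continuous part. Hence $\sum_{j\ne0}\widehat G(j)|\widehat\sigma(j)|^2=0$ forces $\sigma=0$.

Now let $\xi$ give equality in \eqref{e:main}, and let $\mu'$ be its distribution of $y=b(s)$. Each inequality in the proof of Lemma~\ref{lem} must be an equality. Since $\nu$ has a density, $e(b(t)-y)^2\ne r^2$ for almost all $t$, so $a$ is given by step 3. Also $\beta=\frac12+b$ and $\alpha=-y$ attain the infimum, and stationarity in $\beta$ gives $k*\mu'(b(t))=0$ for almost all $t$. The density of $\nu$ is positive, so $G*\mu'$ is constant on $[-L,L]$. Hence $\mu'=\mu$, which completes the proof of part (i).

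\subsection*{Every sample size occurs}

Let $h_l\to h$, with corresponding $L_l,G_l,\nu_l,\mu_l$. Then $L_l\to L$, $G_l\to G$ uniformly, and $\nu_l\to\nu$ in total variation. In particular $J$ is continuous. Any weak limit point $\mu'$ of $\mu_l$ is supported on $[-L,L]$. Along the corresponding subsequence $G_l*\mu_l\to G*\mu'$ uniformly, so $G*\mu'$ is constant on $[-L,L]$ and $\mu'=\mu$. In
\[
m(\xi_h)=N\int\nu\{y':\|y'-y\|<h\}\,\mu(dy)
\]
the integrands are continuous and converge uniformly. Thus $m(\xi_h)$ is continuous. It is non-decreasing, as is seen by applying \eqref{e:main} at each of two values of $h$ to the design for the other and adding. Also $m(\xi_{1/2})=N$.

For small $h$, apply Lemma~\ref{lem} to $\xi_h$ using the uniform distribution on $(-h^{2/3},h^{2/3})$. This gives $J(h)\le(N/2+\lambda)h^{4/3}$. By part (i),
\[
(\tfrac12-h)^2m(\xi_h)\le\I(\xi_h)\le(\tfrac12-2h)^2m(\xi_h)+J(2h).
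\]
So $m(\xi_h)\le J(2h)/(h-3h^2)\to0$ as $h\to0$, and part (ii) follows.

\subsection*{Proof of Corollary~\ref{cor:whole}}

The constant value of $G*\mu$ on $[-L,L]$ equals $\iint G\,d\mu\,d\mu>0$. As $G(u)\le1\{\|u\|<h\}$, it follows that $a_*>0$.

Let $\mu_C$ be the distribution of the $C$ positions. Its distribution function is within $1/(2C)$ of that of $\mu$. An arc meets $[-L,L]$ in an interval or in the complement of one. So the proportion $\bar a(t)$ of clusters recruiting at time $t$ is within $1/C$ of its value under $\xi_h$. This proves the statement about sampling fractions, and gives $\bar a\ge a_*-1/C$. The total variation of $k$ on the circle is 2, so \eqref{a:col} gives $|k*\mu_C|\le1/C$ almost everywhere on $A$.

The value $\alpha=-y$ is still optimal in each cluster when $\beta=\frac12+b$. For $\beta=\frac12+b+\eta$, the criterion in \eqref{e:info} is therefore
\[
r^2m(\xi_{h,C})+J(h)-2N\int\eta(t)\,k*\mu_C(b(t))\,dt+\E\Big\{N\int a\eta^2-\frac{(N\int a\eta)^2}{\lambda+N\int a}\Big\}.
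\]
By the Cauchy--Schwarz inequality the last term is at least $N(1+N/\lambda)^{-1}\int\bar a\eta^2$. Minimizing pointwise over $\eta$ gives
\[
\I(\xi_{h,C})\ge r^2m(\xi_{h,C})+J(h)-\frac{N(1+N/\lambda)}{C^2(a_*-1/C)} .
\]
Comparison with \eqref{e:main} completes the proof.

\subsection*{The case $L=h\le\frac13$}

Write $v(y)=g(\frac h2-|y|)$. The equation $v=1+K*(v1_A)$ becomes
\begin{equation}\label{a:ex}
g(u)=1+V-\int_{-h/2}^{-u}g+rg(-u),\qquad|u|<h/2 .
\end{equation}
For given $V$ it has only one bounded solution, because $h+r<1$. Multiples of $\cos\omega u+\zeta\sin\omega u$ satisfy the differentiated equation. Letting $u\to h/2$, and using $V=2\int g$ and $R=V/(1+V)$, gives \eqref{e:ex}.

Rescale $\mu$ to have mass 1 at each of $\pm L$, and let $M$ be its total mass. It then has mass $2r$ at zero, and its density satisfies \eqref{a:ex} with $M-1$ in place of $1+V$. So this density is proportional to $v$, which corresponds to uniformly spread switch times, and $M=2+2r+(M-1)R$. The figures in Section~\ref{s:num} follow by integration.

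\section*{Appendix B: {\large clusters of unequal size}}

Throughout, $O(\cdot)$ depends only on $z_0$ and $z_1$. The definition of $z(p)$ implies that $\E\,g(n/N)=\int_0^1g(z(p))\,dp/z(p)$ for any bounded measurable $g$.

\subsection*{A bound for all designs}

Take $L=\min(3\psi/4,\frac12)$ and $h=fL$. Let $\nu$ have density
\[
\phi(y)=\phi_0+\frac{\lambda}{Nh^2}\int_{|y|}^L\frac{2u}{z(u/L)}\,du,\qquad|y|<L .
\]
Its integral is $2L\phi_0+4L/(3\psi)$, so it can be normalized with $\phi_0\ge0$. The function $\phi$ decreases with $|y|$ and has Lipschitz constant at most $2\lambda L/(Nh^2z_0)$. If $\|y'-y\|<h$ then $|y'|\ge|y|-h$. Since $\int G\le h^2$, it follows that
\[
N\,G*\nu(y)\le Nh^2\phi(y)+2\lambda Lh/z_0,\qquad |y|\le L .
\]
For a cluster of size $Nz(p)$, the derivative of $Nz(p)h^2\phi(y)+\lambda y^2$ on $(0,L)$ is $2\lambda y\{1-z(p)/z(y/L)\}$. As $z$ is non-increasing, the maximum is at $y=Lp$. Its average over clusters is
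\[
\int_0^1\Big\{Nh^2\phi(Lp)+\frac{\lambda L^2p^2}{z(p)}\Big\}dp=\frac{Nh^2}{2L}+\frac{\lambda\Lambda L^2}{3}.
\]
Lemma~\ref{lem} now gives $\I_\opt\le r^2m+Nh^2/(2L)+\lambda\Lambda L^2/3+2\lambda Lh/z_0$. Substituting $h=fL$ and $\lambda\Lambda=mf/\psi$,
\[
\frac1{D_\opt}\le1-f\Big(2L-\frac{4L^2}{3\psi}\Big)+4f^2L^2+\frac{8f^2L^2}{\psi\Lambda z_0}.
\]
The bracket equals $\Gamma(\psi)$ and is at least $L$. The last two terms total at most $f^2L(2+6/z_0)$. Hence $D_\opt\ge1+f\Gamma(\psi)\{1-O(f)\}$.

\subsection*{A design attaining the bound}

Let $T=\lfloor2/f\rfloor$. Arrange the clusters around a circle $0\le u<1$ so that eligible individuals are uniformly distributed and the size at $u$ is $Nz(|2u-1|)$. Group $\ell=0,\ldots,T-1$ consists of the arc of length $1/T$ centred at $\ell/T$. Let $\bar z_\ell$ be the mean of $z(|2u-1|)$ on this arc, so that $\bar z_\ell=\bar z_{T-\ell}$. Put
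\[
c_\ell=1-\frac{2\ell}T,\qquad\Lambda_T=\frac3T\sum_{\ell=1}^{T-1}\frac{c_\ell^2}{\bar z_\ell}.
\]
As $z$ is monotone and lies in $[z_0,z_1]$, $\Lambda_T=\Lambda\{1+O(f)\}$.

With $c=\{1-2/(3\psi)\}_+$, define $T$ periods by
\[
d_1=\frac cT,\qquad d_{\ell+1}-d_\ell=\Delta_\ell=\frac{6(1-c)c_\ell}{T^2\Lambda_T\bar z_\ell}.
\]
By symmetry $d_T=d_1$ and every $d_j\ge d_1\ge0$. Also $\sum d_j=c+\frac T2\sum c_\ell\Delta_\ell=1$.

Group $\ell\ge1$ switches at the end of period $\ell$. It recruits in period $\ell$, with weight $w=-1$, and in period $\ell+1$, with $w=1$. Group 0 does not switch. It recruits in period $T$, with $w=-1$, and in period 1, with $w=1$. In all these cells $a=fT/2\le1$, which makes the sampling fraction exactly $f$.

The weights balance in every period. Moreover
\[
\E\,n\int awx_s=\frac m2(1-d_1),\qquad \E\Big(n\int aw\Big)^2=\frac{m^2T}4\sum_\ell\bar z_\ell\Delta_\ell^2=\frac{3m^2(1-c)^2}{T^2\Lambda_T}.
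\]
Therefore \eqref{e:GM} gives
\[
D\le\frac{1+3m(1-c)^2/(\lambda T^2\Lambda_T)}{(1-c/T)^2}=1+f\{c+\tfrac34\psi(1-c)^2\}\{1+O(f)\},
\]
where the last step uses $\psi(1-c)^2\le\frac23$. The first expression in braces equals $\Gamma(\psi)$, which proves Theorem~\ref{th:uneq}.

\section*{Appendix C: {\large the circular band}}

As in \eqref{e:disc}, $\sigma_e^2/\var(\widehat\theta)$ is the minimum over $(\beta,\alpha)$ of
\[
Q=\sum_{i,j}n_{ij}e_{ij}^2+\sum_i\alpha_i^T\Omega\alpha_i,\qquad e_{ij}=X_{ij}-\beta_j-\alpha_{ij}.
\]
This is convex in $(\beta,\alpha)$ and linear in the $n_{ij}$, which range over a compact convex set. That set has a point with all $n_{ij}>0$, so the maximum of $Q$ over it is coercive in $(\beta,\alpha)$. By the minimax theorem $Q$ has a saddle point, and its $n_{ij}$ are optimal.

Maximizing over the $n_{ij}$ shows that, for some $r\ge0$, $n_{ij}=N_id_j$ if $|e_{ij}|>r$ and $n_{ij}=0$ if $|e_{ij}|<r$. If $r=0$, reset $n_{ij}$ to zero wherever $e_{ij}=0$; this preserves the saddle point. Put $w_{ij}=n_{ij}e_{ij}$. Among clusters of one size, in a given period:
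\begin{enumerate}
\item[(a)] $e_{ij}>e_{i'j}$ implies $w_{ij}\ge w_{i'j}$;
\item[(b)] $n_{ij}$ is a non-decreasing function of $|w_{ij}|$, and is positive if and only if $w_{ij}\ne0$. For $r>0$ it is $\min(N_id_j,|w_{ij}|/r)$.
\end{enumerate}
Minimizing over $(\beta,\alpha)$ gives $\Omega\alpha_i=w_i$ and $\sum_iw_{ij}=0$.

The next step is the usual maximum principle for such matrices. Let $i,i'$ have the same size, with $X_{ij}\le X_{i'j}+c$ for all $j$, where $c\in\{0,1\}$. Put $\delta=\alpha_i-\alpha_{i'}-c1_T$, so that
\[
\Omega\delta=w_i-w_{i'}-c\,\Omega1_T .
\]
Wherever $\delta_j>0$ we have $e_{ij}<e_{i'j}$, and hence $(\Omega\delta)_j\le0$ by (a). The signs of the off-diagonal elements then give $0\ge\delta_+^T\Omega\delta\ge\delta_+^T\Omega\delta_+$. Thus $\delta\le0$.

Suppose in addition that $X_{ij}=X_{i'j}+c$ in period $j$. If $\delta_j<0$ then $e_{ij}>e_{i'j}$, so $w_{ij}\ge w_{i'j}$. If $\delta_j=0$ then $(\Omega\delta)_j\ge0$, and again $w_{ij}\ge w_{i'j}$.

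The case $c=0$ compares two clusters on the same treatment in period $j$, with $i$ switching no earlier than $i'$. The case $c=1$ compares any cluster on B with any cluster on A. Together they show that $w_{ij}$ is non-increasing in circular order, and (b) gives the first assertion of Theorem~\ref{th:band}. If all sizes are equal, $\sum_iw_{ij}=0$ shows that the first weight is positive and the last negative, unless all vanish. This gives the second.

\section*{Appendix D: {\large exponential decay}}

Write $z=n/N$ and $\delta_z=f/(2B\sqrt z)$. Then $\E\,n\delta_z=m/2$ and $\E\,\delta_z^{-1}=2B^2/f$.

\subsection*{A bound for all designs}

Take $h=m\gamma f/(8\lambda B^2)$, which is less than $\frac12$ for small $f$, and $r=\frac12-h$. Let $g(u)=1-(1-u)_+^2$. Choose $\beta=\frac12$ and
\[
\alpha(t)=h\,\mathrm{sgn}(t-s)\,g(|t-s|/\delta_z).
\]
The residual has absolute value $\frac12-hg$, so $0\le e^2-r^2\le h(1-g)$. Hence $\int ae^2\le r^2\int a+2h\delta_z/3$. Also $\int\alpha'^2\le8h^2/(3\delta_z)$, so \eqref{e:ou} is at most $4h^2/(3\gamma\delta_z)+O(h^2)$. Averaging over clusters,
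\[
\I_\opt\le\frac m4-\frac{2mh}3+\frac{8\lambda B^2h^2}{3\gamma f}+O(h^2)=\frac m4\Big(1-\frac{\gamma fm}{6\lambda B^2}\Big)+O(f^2).
\]

\subsection*{A design attaining the bound}

For clusters of relative size $z$ use $P=\lfloor1/\delta_z\rfloor-1$ periods, with
\[
d_j\propto\min(j,\,P+1-j,\,\sqrt P),\qquad d_0=d_{P+1}=0 .
\]
Divide these clusters equally into groups $\ell=0,\ldots,P$. Group $\ell$ switches at the end of period $\ell$. It recruits in period $\ell$, with $w=-1$, and in period $\ell+1$, with $w=1$, taking $a=(P+1)\delta_z\le1$ in both. The weights balance at all times, the mean number recruited is $2\E\,n\delta_z=m$, and $\E\,n\int awx_s=m/2$.

For this model \eqref{e:GM} holds with $(\int aw)^2$ replaced by
\[
\iint a(t)w(t)a(t')w(t')\exp(-\gamma|t-t'|)\,dt\,dt'.
\]
For a group with period lengths $d$ and $d'$, expansion of the exponential shows that this is
\[
a^2\big[(d'-d)^2+\gamma\{dd'(d+d')-(d^3+d'^3)/3\}+O(f^4)\big].
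\]
The expression in braces is at most $\frac43\max(d,d')^3$, and $\max_jd_j=\delta_z\{1+o(1)\}$. The difference $d'-d$ is $O(P^{-3/2})$ and is non-zero for only $O(\sqrt P)$ groups. So its mean square over groups is $o(f^3)$. Therefore
\[
D\le1+\frac{4\gamma}{3\lambda m}\E\,n^2\delta_z^3\,\{1+o(1)\}=1+\frac{\gamma fm}{6\lambda B^2}+o(f),
\]
which proves Theorem~\ref{th:decay}.

\end{document}
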